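# First-Order Breaking of $U(1)$ Symmetry near the Fixed Line of Coupled Complex SYK Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klebanov, Milekhin, Tarnopolsky and Zhao found numerically that two complex SYK models with a quartic coupling $\alpha$ break an axial $U(1)$ symmetry outside the fixed line $0\le\alpha\le1$. They traced this to a complex scaling dimension and reported a second-order transition. We study their Dyson-Schwinger equations analytically near both ends of the fixed line. Using only the known long-time expansion of the SYK Green's function, we prove that the transition there is first order. As $\alpha\to0^-$, the critical temperature is at least of order $J\alpha^2\log^2|\alpha|$, while the instability due to the complex dimension sets in at an exponentially small temperature. Miransky scaling therefore fails. A comparison with the Maldacena-Qi wormhole gives $T_c\approx5.4\,J\alpha^2\log^2|\alpha|$, as well as the condensate and its energy. This value of $T_c$ is a lower bound in general, and no solution with a nodeless gap function exceeds it.

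## 1 Introduction and summary

A line of large $N$ fixed points often ends where the dimension of some operator becomes complex, $\frac d2\pm is$. The conformal solution is then unstable [4], and the new infrared scale is usually expected to follow the Miransky law $e^{-{\rm const}/s}$ [5]. Melonic models allow us to test this expectation against exact nonlinear equations.

We consider the model of [1, 2],
$$
H=\sum_{i,j,k,l=1}^N J_{ij,kl}\Big(c^\dagger_{1i}c^\dagger_{1j}c_{1k}c_{1l}+c^\dagger_{2i}c^\dagger_{2j}c_{2k}c_{2l}+8\alpha\, c^\dagger_{1i}c^\dagger_{2j}c_{2k}c_{1l}\Big),\qquad \overline{|J_{ij,kl}|^2}=\frac{J^2}{(2N)^3}. \tag{1.1}
$$
We choose units where $J^2(1+8\alpha^2)=1$ and define
$$
\lambda=\frac{8\alpha(\alpha-1)}{1+8\alpha^2},\qquad L=\log\frac1\lambda . \tag{1.2}
$$
Both limits $\alpha\to0^-$ and $\alpha\to1^+$ correspond to $\lambda\to0^+$. The operator $c_{1i}^\dagger c_{2i}$ then has dimension $\frac12\pm is$, with $s\approx\sqrt{\lambda/\pi}$.

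As in [1], we work with the large $N$ Dyson-Schwinger (DS) equations in the time-translation, particle-hole and $Z_4$ symmetric ansatz. We call a solution *physical* if its spectral function is positive. A physical solution is *dominant* if it has the lowest free energy, $Nf$. The symmetric solution has free energy $Nf_{\rm sym}$ and ground state energy $Ne_0$. Symmetry breaking is measured by
$$
m=\max_\tau|G_{12}(\tau)| ,
$$
and $T_c$ is the supremum of the temperatures at which a solution with $m>0$ is dominant. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

**Result A.** The following hold for all sufficiently small $\lambda>0$.

1. For $T\ge e^{-c/\sqrt\lambda}$ the symmetric solution is linearly stable, and every symmetry-breaking physical solution has $m^2\ge cT/\log(2+1/T)$.
2. For $T\le c\lambda^2L^2$ we have $f\le f_{\rm sym}-c\lambda^2L^2$, and every dominant solution has $m^2\ge c\lambda L$.
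3. The critical temperature obeys $T_c\ge c\lambda^2L^2$ and tends to zero with $\lambda$. The transition at $T_c$ is first order: two phases coexist, $m$ jumps, and $f$ is not differentiable.

To state the coefficients, let $S_0\approx0.232$ be the residual entropy and $\gamma\approx0.396$ the specific heat coefficient of the SYK model, both per Majorana fermion [11]. Define
$$
T_*=\frac{\lambda^2L^2}{128\,\gamma S_0},\qquad m_*^2=\frac{\sqrt\pi\,\lambda L}{16\gamma}. \tag{1.3}
$$

**Result B.** As $\lambda\to0^+$, we have $T_c\ge(1-o(1))T_*$. Conversely, any dominant solution with $|G_{12}(0)|=m>0$ satisfies
$$
T\le(1+o(1))T_*,\qquad m=(1+o(1))m_*,\qquad f=e_0-(1+o(1))\,4S_0T_* . \tag{1.4}
$$

Result A uses one published fact, the expansion (4.1) of the SYK Green's function. Result B also uses the solution (5.1)–(5.3) of the Maldacena-Qi model. These inputs come from conformal perturbation theory supported by numerics, and we do not rederive them. The condition $|G_{12}(0)|=m$ holds whenever the gap function has no sign changes in Matsubara frequency. We have not excluded that a solution with sign changes raises $T_c$ further. This possibility does not affect Result A.

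Second-order transitions were reported for (1.1) in [1], and for its Majorana analogue in [3]. A wormhole interpretation of the ordered phase was suggested in [2, 3]. The closest earlier work is [8], which studied a spinful SYK superconductor with the same reduced equations. It found numerical evidence that the transition becomes first order at smaller couplings, with an empirical law $T_c\propto\lambda$. First-order transitions were also seen numerically in other SYK superconductors [9], whereas Miransky scaling was obtained from the linearized gap equation of a Yukawa-SYK model [10]. What we add is a proof of the discontinuity and the asymptotic laws (1.3). The mechanism, a competition between wormhole energy and residual entropy, is the one Maldacena and Qi found for explicit symmetry breaking [6]. Our results apply also to the models of [3] and [8], where $\lambda=6\alpha(\alpha-1)/(1+3\alpha^2)$ and $\lambda=(4\alpha+\alpha^2)/(2+\alpha^2)$ in their respective conventions.

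In section 2 we set up a variational principle and derive bounds obeyed by all solutions. Section 3 treats the symmetric saddle. In section 4 we construct a gapped trial state and complete the proof of Result A. Result B is derived in section 5. Three technical steps are given in the Appendices.

## 2 Dyson-Schwinger equations and a variational principle

### 2.1 Physical solutions

Write $G_{11}=G_{22}=G$, $G_{12}=-G_{21}=iF$, $\Sigma_{11}=\Sigma$ and $\Sigma_{12}=-i\Phi$. Under $\tau\to\beta-\tau$, the real functions $G,\Sigma$ are even and $F,\Phi$ are odd. A hat denotes the sine transform over $(0,\beta)$ for the former and the cosine transform for the latter. Frequency sums run over $\omega=(2n+1)\pi T$ with $n\ge0$.

It is useful to include a source $h$ for the order parameter, so that (1.1) corresponds to $h=0$. We take $0\le\lambda,h\le1$ and define
$$
w=\hat G-i\hat F,\qquad z=\omega+\hat\Sigma+i(\hat\Phi+h),\qquad U=\tfrac14\big(G^4+F^4+2\lambda G^2F^2\big).
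$$
The DS equations of [1] become
$$
zw=1,\qquad(\Sigma,\Phi)=\nabla U=\big(G^3+\lambda GF^2,\ F^3+\lambda G^2F\big). \tag{2.1}
$$
A solution is physical if, for some probability measure $\rho$ on the real line,
$$
G\pm F=\int\frac{e^{\mp E\tau}\rho(dE)}{1+e^{\mp\beta E}},\qquad\text{or equivalently}\qquad w=\int\frac{\rho(dE)}{\omega+iE}. \tag{2.2}
$$
In particular, $|F|\le G\le\frac12$.

Both steps of (2.1) preserve this positivity. First,
$$
\Sigma+\Phi=\frac{1+\lambda}4(G+F)^3+\frac{3-\lambda}4(G+F)(G-F)^2 \tag{2.3}
$$
is a positive superposition of exponentials. Thus $(\Sigma,\Phi)$ has the form (2.2), with a measure $\rho_\Sigma$ of mass $2\Sigma(0)\le1$. Let $\mathcal C$ be the set of all pairs of this form with mass at most one. Second, for any pair in $\mathcal C$ the function
$$
z=\omega+ih+\int\frac{\rho_\Sigma(dE)}{\omega-iE} \tag{2.4}
$$
has positive real part for ${\rm Re}\,\omega>0$, and $z/\omega\to1$ as $\omega\to+\infty$. By the Herglotz representation, $1/z$ has the form (2.2).

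### 2.2 The free energy

The function $U$ is strictly convex, because
$$
U=\frac\lambda{24}\big[(G+F)^4+(G-F)^4\big]+\frac{3-\lambda}{12}(G^4+F^4).
$$
Let $U^*$ be its Legendre transform, so that $U^*(\nabla U)=3U$. Eliminating $G$ and $F$ from the effective action of [1] gives
$$
\mathcal F[\Sigma,\Phi]=-2T\log2-4T\sum_\omega\log\frac{|z|}\omega+2\int_0^\beta U^*(\Sigma,\Phi)\,d\tau . \tag{2.5}
$$
Its variations are computed using Parseval's identity,
$$
2T\sum_\omega{\rm Re}(w\,\delta z)=\int_0^\beta(G\,\delta\Sigma+F\,\delta\Phi)\,d\tau+F(0)\,\delta h. \tag{2.6}
$$

A standard convex duality argument now shows that dominant solutions exist and that
$$
f(\lambda,h)=\min_{\mathcal C}\mathcal F. \tag{2.7}
$$
The set $\mathcal C$ is convex, and it is compact under vague convergence of measures. Since $\log|z/\omega|=O(\omega^{-2})$ uniformly on $\mathcal C$ at large $\omega$, the functional is continuous, jointly with $T$. Hence a minimizer $Y$ exists, and the minimum is continuous in $T$.

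Let $X=\nabla U^*(Y)$, and let $X'$ be the pair $(G,F)$ defined by $w=1/z$. By section 2.1, $\nabla U(X')$ lies in $\mathcal C$. The derivative of $\mathcal F$ along the segment from $Y$ to this point is
$$
-2\int_0^\beta(X'-X)\cdot\big(\nabla U(X')-\nabla U(X)\big)\,d\tau .
$$
This is negative unless $X=X'$. Therefore the minimizer is a physical solution, which proves (2.7).

For $h=0$ the same argument works on the subset $\Phi=0$. There $\mathcal F$ is strictly convex and independent of $\lambda$. So the symmetric solution is unique, and it is the SYK solution (see also [13]). In Appendix A we show that there is no other physical solution at $\lambda=h=0$. Thus $f(0,0)=f_{\rm sym}$.

### 2.3 Bounds obeyed by every solution

Let $M(E)=\rho([-E,E])$. From (2.2), $\hat G\ge M(\omega)/2\omega$. To bound $\hat\Sigma$, let $g$ be the part of $G+F$ coming from $|E|\le\omega$, so that $g(0)+g(\beta)=M(\omega)$. The term $g^3/4$ in (2.3) gives $\rho_\Sigma$ a mass of at least $M^3/16$ on $[-3\omega,3\omega]$. Hence $\hat\Sigma\ge M^3/160\omega$.

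The equation $zw=1$ implies $\hat G\hat\Sigma\le1$, so $M(\omega)^4\le320\,\omega^2$. By monotonicity, $M(E)\le C\sqrt E$ for all $E\ge\pi T$. Inserting this in (2.2), we find
$$
|w|^2\le\min\Big(\frac C\omega,\frac1{\omega^2}\Big),\qquad G(\tau)^2\le\frac C{1+\tau}\quad(0\le\tau\le\beta/2). \tag{2.8}
$$
Since $|F|\le\min(m,G)$, the integrals over $(0,\beta)$ obey
$$
\int G^2|F|\le Cm\log\frac1m,\qquad\int G^2F^2\le Cm^2\log\frac1m,\qquad\int F^4\le Cm^2. \tag{2.9}
$$

### 2.4 Changing the couplings

Let $(G,F)$ be a dominant solution at $(\lambda,h)$, and suppose that $d=|\delta h|+|\delta\lambda|\,m\log(1/m)$ is small. Then, uniformly in $T$,
$$
f(\lambda+\delta\lambda,h+\delta h)\le f(\lambda,h)-2F(0)\,\delta h-\delta\lambda\int_0^\beta G^2F^2\,d\tau+Cd^2\log\frac1d . \tag{2.10}
$$

To prove this, use $\nabla U(G,F)$, evaluated with the new coupling, as a trial point in (2.7). The last term of (2.5) changes by $3\,\delta\lambda\int G^2F^2$. The determinant term changes by $-4T\sum\log|1+w\,\delta z|$, where $|\delta z|\le Cd$ by (2.9). According to (2.6), its linear part is $-4\,\delta\lambda\int G^2F^2-2F(0)\,\delta h$.

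It remains to bound the nonlinear part. For $\omega\ge C_0d^2$, with $C_0$ large, (2.8) gives $|w\,\delta z|\le\frac12$. These frequencies contribute at most $Cd^2T\sum|w|^2\le Cd^2\log(1/d)$. For $\omega<C_0d^2$, both the old and the new $|z|$ lie between $\omega$ and $3/\omega$. The logarithms there contribute $O(d^2\log(1/d))$, and the linear terms contribute $O(d^2)$. This proves (2.10).

## 3 Stability of the symmetric saddle

Set $h=0$ and $\ell=\log(2+\beta)$. The off-diagonal equation is $\hat F=|w|^2\hat\Phi$. Inverting the Fourier transform and using (2.8), we obtain
$$
m\le2T\sum_\omega|w|^2\int_0^\beta|\Phi|\,d\tau\le C\ell\,\big(\beta m^3+\lambda\ell\,m\big). \tag{3.1}
$$
For $T\ge e^{-c/\sqrt\lambda}$ we have $C\lambda\ell^2\le\frac12$. Then either $m=0$ or
$$
m^2\ge cT/\ell . \tag{3.2}
$$
The same estimate without the cubic term bounds the norm of the ladder kernel for $\delta F$ by $\frac12$. The fluctuations of $\Sigma$ are stable by convexity. This proves part 1 of Result A.

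Although we will not need it, the instability can be located to logarithmic accuracy. In the conformal regime, $G^2=b^2/\tau$ and $\hat G^2=2\pi b^2/\omega$, where $b^4=1/4\pi$. In terms of $x=\log(\beta/\tau)$, the linearized equation becomes
$$
F(x)=\frac\lambda\pi\int_0^{\log\beta}\min(x,x')\,F(x')\,dx'.
$$
Its solution is $F=\sin sx$, subject to $F'(\log\beta)=0$. Therefore
$$
\log\frac1{T_{\rm inst}}\approx\frac\pi{2s}=\frac{\pi^{3/2}}{2\sqrt\lambda}. \tag{3.3}
$$
This is the Miransky scale, and it arises from a double logarithm as in color superconductivity [14]. We now show that the symmetric saddle stops being dominant far above it.

## 4 A gapped trial state and the first-order transition

Let $G_0(\tau)=\int_0^\infty e^{-E\tau}\rho_0(dE)$ be the zero-temperature SYK Green's function. It has $\rho_0\ge0$ and $G_0(0)=\frac12$, it is smooth on $[0,\infty)$, and it solves (2.1) with $F=h=0$. At long times [11, 12],
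$$
G_0(\tau)=b\,\tau^{-1/2}+O(\tau^{-3/2}),\qquad b=(4\pi)^{-1/4}. \tag{4.1}
$$
This expansion can be differentiated; we use three derivatives. At $T=0$, a hat means twice the sine or cosine transform over $(0,\infty)$.

### 4.1 The trial state

Cutting off $G_0$ at time $1/\mu$ generically costs an energy of order $\mu$. The cost is much smaller if the gap is introduced by the reparametrization that produces the wormhole of [6]. We apply this idea to the exact function $G_0$:
$$
G_\mu=e^{-\mu\tau/4}G_0(s_-),\qquad F_\mu=e^{-\mu\tau/4}G_0(s_+),\qquad s_\pm=\frac{1\pm e^{-\mu\tau}}\mu . \tag{4.2}
$$
The trial self-energies are $\Sigma_\mu=G_\mu^3$ and $\Phi_\mu=F_\mu^3$.

This choice has a positive spectral function. Indeed, writing $G_0^3=\int e^{-E\tau}\nu(dE)$, we have
$$
\Sigma_\mu\pm\Phi_\mu=\sum_{n\ge0}\big(1\pm(-1)^n\big)a_ne^{-\mu(n+3/4)\tau},\qquad a_n=\int\frac{(E/\mu)^n}{n!}e^{-E/\mu}\,\nu(dE)\ge0 .
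$$
The measure $\rho_\Sigma$ has weights $2a_n$ at $E=(-1)^n\mu(n+\frac34)$, and its total mass is $\frac14$. It therefore defines a point of $\mathcal C$ at every temperature.

At $\lambda=T=0$, the functional (2.5) takes the value
$$
e(\mu)=-\frac2\pi\int_0^\infty\log\frac{|z_\mu|}\omega\,d\omega+3\int_0^\infty\big(G_\mu^4+F_\mu^4\big)\,d\tau, \tag{4.3}
$$
and $e(0)=e_0$. In Appendix B we show that the term linear in $\mu$ cancels:
$$
|e(\mu)-e_0|\le C\mu^2 . \tag{4.4}
$$

### 4.2 Condensation energy

Now turn on $\lambda$ with the trial self-energies held fixed. Only $U^*$ changes. At an intermediate coupling $\lambda'\le\lambda$ we have $\partial_{\lambda'}U^*=-\frac12x^2y^2$, where
$$
x(x^2+\lambda'y^2)=G_\mu^3,\qquad y(y^2+\lambda'x^2)=F_\mu^3 .
$$
These equations give $0<x\le G_\mu$ and $0<y\le F_\mu$.

By (4.1), $1\ge F_\mu/G_\mu\ge2G_0(2/\mu)\ge c\sqrt\mu$. For $\mu\ge C\lambda$ it follows that $\lambda G_\mu^2\le F_\mu^2$, and then $x\ge G_\mu/2$ and $y\ge F_\mu/2$. The term $4\int_0^\infty U^*$ is thus lowered by at least
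$$
\frac\lambda8\int_0^\infty G_\mu^2F_\mu^2\,d\tau\ \ge\ c\lambda\mu\int_0^{1/\mu}\frac{d\tau}{1+\tau}\ \ge\ c\lambda\mu\log\frac1\mu . \tag{4.5}
$$

In Appendix C we show that a temperature $T\le\mu^2$ raises the trial value by at most $CT$, and that $f_{\rm sym}\ge e_0-CT$. Altogether,
$$
f-f_{\rm sym}\le C\mu^2-c\lambda\mu\log\frac1\mu+CT . \tag{4.6}
$$
Choose $\mu=\epsilon\lambda L$ with $\epsilon$ a small constant. Then $f\le f_{\rm sym}-c\lambda^2L^2$ for all $T\le c\lambda^2L^2$.

To bound the condensate, apply (2.10) to a dominant solution with $\delta\lambda=-\lambda$. Using $f(0,0)=f_{\rm sym}$ and (2.9), we get
$$
c\lambda^2L^2\le f_{\rm sym}-f\le C\lambda m^2\log\frac1m+C\lambda^2L .
$$
Hence $m^2\ge c\lambda L$. This proves part 2 of Result A.

### 4.3 Order of the transition

Part 2 gives $T_c\ge c\lambda^2L^2$, which lies well inside the range where (3.2) holds. Since $m\le\frac12$, that bound also gives $T_c\le C$.

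For $h=0$, eq. (2.4) implies $|w-1/\omega|\le\omega^{-3}$. Consequently, any sequence of physical solutions with temperatures in a compact subset of $(0,\infty)$ has a subsequence converging uniformly in $\tau/\beta$. The limit is again a physical solution. If $T_c$ did not tend to zero with $\lambda$, then (3.2) would produce a solution with $m>0$ at $\lambda=0$. This is excluded by Appendix A.

Now fix $\lambda$ and take dominant symmetry-breaking solutions with $T\to T_c$. A subsequence converges to a dominant solution at $T_c$, which has $m^2\ge c\lambda^2L$ by (3.2). The symmetric solution is dominant above $T_c$, and by continuity also at $T_c$. So the two phases coexist and $m$ jumps.

Finally, consider $f$ as a function of the coupling at $T=T_c$. It is touched from above by the constant $f_{\rm sym}$. It is also touched from above by the right side of (2.10), whose slope is $-\int G^2F^2<0$. Therefore $f$ is not differentiable there, and Result A is proved.

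## 5 Critical temperature and the wormhole

For $\lambda=0$ and $h>0$, eqs. (2.1) are those of the Maldacena-Qi model, with twice its free energy. In our normalization, its solution for small $h$ and $T$ is [6, 7]
$$
f(0,h)=\min\Big\{f_{\rm sym}+O\big(h^2\log\tfrac1h\big),\ \ e_0-(1+o(1))\,\kappa h^{4/3}\Big\},\qquad f_{\rm sym}=e_0-(1+o(1))\,4S_0T . \tag{5.1}
$$
The first entry describes two black holes. Its error term is the second-order response to $h$, which matters only for $T\gtrsim h^{4/3}$. The second entry describes the wormhole, whose energy follows from the Schwarzian action:
$$
-\kappa h^{4/3}=\min_x\,(Ax^4-2hx),\qquad A=\frac{8\gamma}\pi . \tag{5.2}
$$
In the wormhole phase, with $x$ the minimizer,
$$
F(\tau)=\frac x{\sqrt{\cosh(\mu\tau/2)}}+o(x)\quad(0\le\tau\le\beta/2),\qquad\mu=4\sqrt\pi\,x^2 . \tag{5.3}
$$

We will use (2.10) in both directions to show that the quartic coupling acts as a self-consistent source $h=km$, where
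$$
k=2b^2\lambda L=\frac{\lambda L}{\sqrt\pi}.
$$
In this notation, $m_*^2=k/2A$ and $4S_0T_*=k^2/4A$.

### 5.1 The coefficient of the logarithm

We first need a sharper form of (2.9). Consider any physical solution with $T\le\frac12$, $h\le m$ and $\lambda\log(1/m)\le1$.

Let $\tilde G$ and $\tilde\Sigma$ be the thermal functions with the same spectral measures as $G_0$ and $G_0^3$. Their transforms $w_0$ and $\hat\Sigma_0$ satisfy $w_0(\omega+\hat\Sigma_0)=1$. Our solution instead has $\hat G(\omega+\hat\Sigma)=1-\theta$, where $\theta=\hat F(\hat\Phi+h)$ lies in $[0,1]$. With $r=w_0/\hat G$,
$$
(\hat\Sigma-\hat\Sigma_0)(\hat G-w_0)=2-\theta-(1-\theta)r-\frac1r\le2-\theta-2\sqrt{1-\theta}\le\theta .
$$
Summing over frequencies gives
$$
\int_0^\beta(\Sigma-\tilde\Sigma)(G-\tilde G)\,d\tau\le\int_0^\beta F\Phi\,d\tau+hF(0)\le Cm^2.
$$

By (C.2), $\Sigma-\tilde\Sigma=G^3-\tilde G^3+\lambda GF^2+O(T^{3/2})$. Also, $(G^3-\tilde G^3)(G-\tilde G)\ge\frac34(G^2-\tilde G^2)^2$. Bounding the remaining terms with (2.8), we obtain $\int(G^2-\tilde G^2)^2\le C(m^2+T)$. The Cauchy-Schwarz inequality, together with (4.1) and (C.2), then gives
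$$
\int_0^tG^2\,d\tau=b^2\log t+O(1),\qquad1\le t\le\min(m^{-2},\beta/2). \tag{5.4}
$$
Using $|F|\le m$ for $\tau<m^{-2}$ and $|F|\le G$ beyond, we conclude that
$$
\lambda\int_0^\beta G^2F^2\,d\tau\le k_mm^2,\qquad k_m=\lambda\Big(2b^2\log\frac1{m^2}+C\Big). \tag{5.5}
$$

### 5.2 Lower bound on the critical temperature

Take the Maldacena-Qi solution with $h=km_*$. The minimizer in (5.2) is then $x=m_*$, and $\kappa h^{4/3}=12S_0T_*$. So for $T\le2T_*$ the solution is a wormhole. From (5.3) and (5.4),
$$
\lambda\int_0^\beta G^2F^2\,d\tau\ge(1-o(1))\,km_*^2 .
$$
Apply (2.10) with $\delta h=-h$ and $\delta\lambda=\lambda$. The error term is $O(k^3L)=o(k^2)$, so
$$
f(\lambda,0)\le e_0+Am_*^4-km_*^2+o(k^2)=e_0-(1-o(1))\frac{k^2}{4A}. \tag{5.6}
$$
Comparison with $f_{\rm sym}$ gives $T_c\ge(1-o(1))T_*$. For small $T>2T_*$, the bound (5.6) remains true because $f\le f_{\rm sym}$.

### 5.3 The converse

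Consider a dominant solution of the quartic model with $|F(0)|=m>0$. Changing the sign of $F$ if necessary, we take $F(0)=m$. By Result A, $T=o(1)$ and $m\ge c\lambda$. Hence (5.5) applies and $k_m\le C\lambda L$.

Apply (2.10) with $\delta\lambda=-\lambda$ and $\delta h=h=k_mm$. Since $h^2L=o(hm)$, we obtain
$$
f(0,h)\le f(\lambda,0)-(1-o(1))\,hm .
$$
Because $f(\lambda,0)\le f_{\rm sym}$, the first entry of (5.1) cannot satisfy this inequality. The second entry must, and together with (5.6) it gives
$$
(1+o(1))\,\kappa h^{4/3}-(1-o(1))\,hm\ \ge\ e_0-f(\lambda,0)\ \ge\ (1-o(1))\frac{k^2}{4A}. \tag{5.7}
$$

Positivity of the left side requires $m^2\le Ck_m\le C\lambda L$. Its size requires $h\ge ck^{3/2}$, and thus $m^2\ge c\lambda L$. It follows that $k_m=(1+o(1))k$. Up to $o(k^2)$, the left side of (5.7) is therefore
$$
\kappa h^{4/3}-\frac{h^2}k=\frac{k^2}{4A}-\min_x\Big[A(x^2-m_*^2)^2+\frac{(h-kx)^2}k\Big].
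$$
This is at most $k^2/4A$, with equality only at $h=km_*$. Hence $m=(1+o(1))m_*$ and $e_0-f=(1+o(1))\,4S_0T_*$. The condition $f\le f_{\rm sym}$ then gives $T\le(1+o(1))T_*$, which completes Result B.

The assumption $|F(0)|=m$ is automatic if $\hat F$ has a fixed sign. Iteration of (2.1) from such a nodeless seed preserves this property, since $G^2$ has nonnegative Fourier coefficients. When the dominant solutions are of this kind,
$$
\frac{f-e_0}{4S_0T_*}\longrightarrow-\max\Big(1,\frac T{T_*}\Big). \tag{5.8}
$$
The kink in this limiting function corresponds to the loss of the entire residual entropy, $4S_0N$.

Restoring units for $\alpha\to0^-$, we then have
$$
T_c\simeq\frac{J\alpha^2\log^2|\alpha|}{2\gamma S_0}\approx5.4\,J\alpha^2\log^2|\alpha|,\qquad\frac{|\langle c_{1i}^\dagger c_{2i}\rangle|^2}{N^2}\simeq\frac{\sqrt\pi}{2\gamma}\,|\alpha|\log\frac1{|\alpha|}. \tag{5.9}
$$
The decay rate in (5.3) suggests a fermion gap $\mu/4\simeq\frac\pi{2\gamma}J|\alpha|\log(1/|\alpha|)$, although our free energy bounds do not prove this last formula.

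Because of the logarithm, the local exponent of $T_*(\lambda)$ approaches 2 slowly from below. This may explain the nearly linear behavior seen at moderate couplings in [8]. Our results are compatible with the continuous transition reported in [1] at $\alpha=-\frac12$, where $\lambda=2$. Together with that observation, they imply that the order of the transition changes between $\alpha=-\frac12$ and $\alpha=0$.

## A The decoupled point

For a physical solution with $\lambda=h=0$, define
$$
u(t)=\int e^{-iEt}\rho(dE),\qquad v(t)=\int e^{iEt}\rho_\Sigma(dE).
$$
Their Laplace transforms are $w$ and $z-\omega$. The Matsubara values determine $G+F$ and hence $\rho$, so $zw=1$ holds throughout ${\rm Re}\,\omega>0$. Thus
$$
\dot u(t)=-\int_0^tv(t-t')\,u(t')\,dt',\qquad u(0)=1 .
$$
From (2.2), ${\rm Im}\,u=2\,{\rm Im}\,F(it)$ and ${\rm Im}\,v=-2\,{\rm Im}\,[F(it)^3]$. Since $|F(it)|\le\frac12$, we have $|{\rm Im}\,v|\le|{\rm Im}\,u|$. With $|u|,|v|\le1$, this gives
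$$
|{\rm Im}\,\dot u(t)|\le2\int_0^t|{\rm Im}\,u(t')|\,dt' .
$$
Gronwall's inequality implies ${\rm Im}\,u=0$. Hence $\rho$ is even and $F=0$.

## B Energy of the trial state

Let $w_\mu=\hat G_\mu-i\hat F_\mu$. The function $e(\mu)$ is continuous at $\mu=0$ by dominated convergence. Differentiating (4.3) and using Parseval's identity gives
$$
e'(\mu)=-\frac2\pi\int_0^\infty{\rm Re}\Big[\Big(\frac1{z_\mu}-w_\mu\Big)\partial_\mu z_\mu\Big]d\omega . \tag{B.1}
$$
We show that this is $O(\mu)$, which proves (4.4).

For a function $\varphi$ and $\delta=\frac14$ or $\frac34$, write $\eta_\pm=\partial_\mu[e^{-\delta\mu\tau}\varphi(s_\pm)]$. The estimates of $\eta_\pm$ below follow from the chain rule and
$$
\frac\tau{1+\mu\tau}\le s_-\le\tau,\qquad\partial_\mu s_-=-\int_0^\tau te^{-\mu t}dt,\qquad\frac1\mu\le s_+\le\frac2\mu .
$$

**High frequencies.** Take $\varphi=G_0$ or $G_0^3$. By (4.1),
$$
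\eta_-(0)=0,\qquad|\eta_-''|\le C(1+\tau)^{-3/2},\qquad|\eta_+^{(j)}|\le C\mu^{j-1/2}e^{-\mu\tau/8}\quad(j\le2).
$$
Two integrations by parts give $\partial_\mu w_\mu,\ \partial_\mu z_\mu=O(\omega^{-2})$. Since $z_0w_0=1$ and $|z_\mu|\ge\omega$, the integrand in (B.1) is $O(\mu\omega^{-4})$ for $\omega\ge1$.

**Low frequencies.** Let $\omega\le1$ and $\Omega=\omega+\mu$. Split $w_\mu=w^c+w^r$ and $z_\mu=z^c+z^r$. The conformal parts come from replacing $G_0(s)$ by $bs^{-1/2}$, and the kinetic term $\omega$ is included in $z^r$. With $x=\omega/\mu$, beta function integrals give
$$
w^c=\frac b{\sqrt{\pi\mu}}\,\big|\Gamma(\tfrac14+ix)\big|^2\big(\sqrt2\sinh\pi x-i\big),\qquad z^c=2b^3\sqrt{\frac\mu\pi}\,\big|\Gamma(\tfrac34+ix)\big|^2\big(\sqrt2\sinh\pi x+i\big).
$$
The reflection formula for $\Gamma$ shows that $z^cw^c=4\pi b^4=1$ for every $\mu$. By Stirling's formula, each factor approaches its value at $\mu=0$ with relative error $O(x^{-2})$, and
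$$
|z^c|=|w^c|^{-1}\asymp\Omega^{1/2},\qquad|\partial_\mu\log z^c|=|\partial_\mu\log w^c|\le C\mu/\Omega^2 . \tag{B.2}
$$

The remainders come from $\varphi=G_0-bs^{-1/2}$ and $\varphi=G_0^3-b^3s^{-3/2}$. For all $s>0$ and $j\le2$, these obey $|\varphi^{(j)}|\le Cs^{-a-j}$, with $a=\frac32$ and $a=\frac52$ respectively. Hence, for $j=0,1$,
$$
|\eta_-^{(j)}|\le C\tau^{1-a-j}e^{-\mu\tau/8},\qquad|\eta_+^{(j)}|\le C\mu^{a-1+j}e^{-\mu\tau/8}.
$$
The sine transform of $\eta_-$ and the cosine transform of $\eta_+$ are then $O(\Omega^{a-2})$. For $\omega\le\mu$ this follows directly from $|\sin\omega\tau|\le\omega\tau$ and $|\cos\omega\tau|\le1$. For $\omega>\mu$, we use these bounds up to $\tau=1/\omega$ and integrate by parts beyond. Thus
$$
|\partial_\mu w^r|\le C\Omega^{-1/2},\qquad|\partial_\mu z^r|\le C\Omega^{1/2}. \tag{B.3}
$$
At $\mu=0$, eq. (4.1) gives $w^r=O(\omega^{1/2})$, and $z_0w_0=1$ gives $z^r=-z_0z^cw^r=O(\omega^{3/2})$. Integrating (B.3), we find
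$$
|w^r|\le C\Omega^{1/2},\qquad|z^r|\le C\Omega^{3/2}. \tag{B.4}
$$

By (B.2)–(B.4), the $\mu$ derivative of
$$
z_\mu w_\mu-1=z^cw^r+z^rw^c+z^rw^r
$$
is bounded. Therefore $|z_\mu w_\mu-1|\le C\mu$. For small $\mu$ this also gives $1/|z_\mu|\le2|w_\mu|\le C\Omega^{-1/2}$. The integrand in (B.1) is thus at most $C\mu(1+\mu/\Omega^2)$, and its integral over $\omega\le1$ is $O(\mu)$.

## C Finite temperature corrections

Suppose that $\phi(\omega)$ is integrable and $|\phi^{(j)}|\le C\omega^{-j}$ for $j=1,2$. The midpoint rule then gives
$$
4T\sum_\omega\phi=\frac2\pi\int_0^\infty\phi\,d\omega+O(T), \tag{C.1}
$$
because the error from the $n$-th cell is $O(T/(1+n)^2)$. This applies to $\log|z_\mu/\omega|$, since $\log z_\mu$ is analytic with bounded imaginary part in the right half-plane. It also applies to $\hat\Sigma_0w_0=1-\omega w_0$, by the spectral representation.

The trial measure has a gap $3\mu/4$. Its thermal functions therefore differ from $\Sigma_\mu,\Phi_\mu$ by $O(e^{-3\beta\mu/8})$ on $(0,\beta/2)$. Since $U^*$ is nonnegative and locally Lipschitz, the last term of (2.5) exceeds its zero-temperature value by at most $C\beta e^{-3\beta\mu/8}$. This is $O(T)$ for $T\le\mu^2$. Together with (C.1), it gives the bound on the trial value used in (4.6).

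For the functions $\tilde G,\tilde\Sigma$ of section 5.1, the spectral representation gives
$$
0\le\tilde G(\tau)-G_0(\tau)\le G_0(\beta-\tau)-G_0(\beta+\tau),
$$
and similarly for $\tilde\Sigma$. By (4.1), for $\tau\le\beta/2$,
$$
\tilde G=G_0+O(\tau T^{3/2}),\qquad\tilde\Sigma=\tilde G^3+O(T^{3/2}). \tag{C.2}
$$

For the symmetric solution we use the two convexity inequalities
$$
\log(z/z_0)\le(\hat\Sigma-\hat\Sigma_0)w_0,\qquad U^*(\Sigma,0)\ge\Sigma\tilde G-\tfrac14\tilde G^4 .
$$
When they are inserted in (2.5), the terms linear in $\Sigma$ cancel by (2.6). We are left with
$$
f_{\rm sym}\ge-2T\log2-4T\sum_\omega\Big(\log\frac{z_0}\omega-\hat\Sigma_0w_0\Big)-\int_0^{\beta/2}\tilde G^4\,d\tau .
$$
Now apply (C.1), (C.2) and $\frac2\pi\int_0^\infty\hat\Sigma_0w_0\,d\omega=4\int_0^\infty G_0^4\,d\tau$. The result is $f_{\rm sym}\ge e_0-CT$.
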